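\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Ff}{\mathcal{F}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{A Short Proof of Positional Determinacy\\ for Games with Infinitely Many Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A game on a graph is positionally determined if each position is won by one of
the players, with a strategy that ignores the history of the play. Gr\"adel and
Walukiewicz proved that min-parity games with priorities in $\omega$ are
positionally determined on all graphs, and that essentially no other Muller
condition on a countably infinite set has this property.

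We give short, self-contained proofs of both results. Positional determinacy
follows from two lemmas about forbidding moves. A single construction yields
determinacy and the strategies of both players, without Borel determinacy and
without the theorem for finitely many priorities.
\end{abstract}

\section{Motivation}

Parity games connect tree automata, the modal $\mu$-calculus and the synthesis
of reactive systems \cite{GTW}. They owe much of their usefulness to a theorem
of Emerson and Jutla \cite{EJ} and Mostowski \cite{Mos}: with finitely many
priorities, the winner needs no memory. On infinite arenas one also meets
winning conditions about unbounded quantities, such as the height of a stack
\cite{CDT}. This led Gr\"adel and Walukiewicz \cite{GW} to prove positional
determinacy for min-parity games with priorities in $\omega$. Their proof has
three parts.
\begin{enumerate}
\item Martin's theorem \cite{Mar} supplies winning strategies.
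\item The strategy of Player~0 is unfolded into a forest and made positional by
  comparing tuples of ordinals.
\item The strategy of Player~1 is made positional by a second construction,
  which compares tuples of ancestors in the forest and extracts a limit branch
  from a losing play.
\end{enumerate}
Recent general theorems on positional objectives \cite{COSW,Sun} can replace
the third part. They rest on substantial constructions of ordered graphs, and
they leave the first two parts in place.

The proof below never converts an arbitrary strategy into a positional one.
Player~1 receives a maximal set on which he wins positionally, so his half of
the theorem needs no further argument. On the remaining positions we treat the
odd priorities one at a time. For each of them we forbid enough moves that
Player~1 cannot win with that priority, and few enough that he still wins
positionally nowhere. At a position of priority $n$, Player~0 obeys the
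prohibitions made up to stage $n$. This plan adapts Davis's proof of
$\mathbf\Sigma^0_3$ determinacy \cite{Dav} to positional strategies;
Section~\ref{sec:related} gives the sources of the ingredients.

The whole argument is in Sections~\ref{sec:forbidden} and~\ref{sec:parity}, and
it uses only Zorn's Lemma and transfinite recursion. Section~\ref{sec:muller}
derives the classification of Muller conditions from \cite{GW}, with one arena
for all the necessary conditions. In Section~\ref{sec:further} the theorem of
\cite{GW} on priorities in $\omega+1$ follows in a few lines.

\section{Introduction}

\subsection{Games and strategies}

We work in ZFC. An \emph{arena} $(V,V_0,V_1,E,\Omega)$ is a directed graph
$(V,E)$ in which every vertex has a successor, together with a partition
$V=V_0\cup V_1$ and a map $\Omega:V\to C$ into a set of \emph{priorities}.
Vertices are called \emph{positions} and edges \emph{moves}. Neither the size
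nor the degree of the graph is restricted. A \emph{play} is an infinite path,
in which Player~$\sigma$ chooses the moves from $V_\sigma$. A \emph{game} is an
arena with a rule that names the winner of each play.

A \emph{strategy} for Player~$\sigma$ selects a next move for every finite path
ending in $V_\sigma$. It \emph{wins from} $v$ if Player~$\sigma$ wins all plays
from $v$ that follow it. It is \emph{positional} if the selected move depends
only on the last position. A game is \emph{positionally determined} if
$V=W_0\cup W_1$, where each Player~$\sigma$ has a single positional strategy
that wins from all positions of $W_\sigma$.

\subsection{Games with infinitely many priorities}

Let $C=\omega$. Call a play \emph{odd} if some priority occurs infinitely often
in it and the least such priority is odd. In the \emph{parity game}, Player~1
wins the odd plays. Player~0 wins all others, including those in which every
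priority occurs finitely often. Removing a finite prefix from a play does not
affect whether it is odd.

\subsection{Forbidden moves}\label{sec:forbidden}

Fix a parity game and let $F\subseteq V\times V$. A play \emph{avoids} $F$ if
none of its moves lies in $F$. We think of $F$ as forbidden to Player~0: she
loses as soon as either player makes a move in $F$. A dominion is a set on
which Player~1 then wins positionally, without leaving it.

To be precise, suppose that $D\subseteq V$ and that $g$ selects a successor
$g(v)$ for each $v\in D\cap V_1$. The \emph{$g$-moves} are the moves $(v,g(v))$
together with all moves from $D\cap V_0$.

\begin{defi}
The set $D$ is an \emph{$F$-dominion}, with \emph{witness} $g$, if
\begin{description}
\item[(D1)] every $g$-move lies in $F$ or ends in $D$, and
\item[(D2)] every play that consists of $g$-moves and avoids $F$ is odd.
\end{description}
We call $F$ \emph{safe on} $X\subseteq V$ if no non-empty subset of $X$ is an
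$F$-dominion.
\end{defi}

Whether $D$ is an $F$-dominion depends only on the pairs in $F$ that start in
$D$. Safety on $X$ implies safety on every subset of $X$. It also lets Player~0
avoid $F$ for one step:
\begin{description}
\item[(S)] If $F$ is safe on $X$, then each $v\in X\cap V_0$ has a move outside
  $F$, and each $v\in X\cap V_1$ has only moves outside $F$.
\end{description}
Indeed, if this failed at $v$, then $\{v\}$ would be an $F$-dominion, with a
witness $g$ for which all $g$-moves lie in $F$.

\section{Parity games}\label{sec:parity}

We first obtain safety by removing a maximal dominion and forbidding the moves
into it.

\begin{lem}\label{lem:max}
For all $X\subseteq V$ and $F\subseteq V\times V$ there is an $F$-dominion
$D\subseteq X$ such that $F\cup(V\times D)$ is safe on $X\setminus D$.
\end{lem}

\begin{proof}
Order by extension the pairs $(D,g)$ in which $D\subseteq X$ is an $F$-dominion
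with witness $g$. The union of a chain is again such a pair. Indeed, (D1) is
clear. A play as in (D2) starts in some member $(D,g)$ of the chain, so by (D1)
it consists of $g$-moves, and hence it is odd. By Zorn's Lemma there is a
maximal pair $(D,g)$.

Let $D'\subseteq X\setminus D$ be an $(F\cup(V\times D))$-dominion with witness
$g'$. Every $(g\cup g')$-move lies in $F$ or ends in $D\cup D'$. Consider a
play of such moves that avoids $F$. If it visits $D$, it continues with
$g$-moves only. If not, it consists of $g'$-moves and also avoids $V\times D$.
In both cases it is odd. So $D\cup D'$ is an $F$-dominion with witness
$g\cup g'$, and $D'=\emptyset$ by maximality.
\end{proof}

Next we rule out one odd priority while preserving safety.

\begin{lem}\label{lem:step}
Let $n$ be odd, let all positions in $X$ have priority at least $n$, and let
$F$ be safe on $X$. Then there is a set $F'\supseteq F$, safe on $X$, such that
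every play that stays in $X$ and avoids $F'$ sees $n$ only finitely often.
\end{lem}

\begin{proof}
Let $P=\Omega^{-1}(n)$. We define a descending sequence of sets $X_\alpha$,
indexed by ordinals, starting from $X_0=X$ and taking intersections at limits.
Given $X_\alpha$, Lemma~\ref{lem:max} provides an
$(F\cup(P\times X_\alpha))$-dominion $X_{\alpha+1}\subseteq X_\alpha$ such that
\begin{equation}\label{eq:layer}
  H_\alpha:=F\cup(P\times X_\alpha)\cup(V\times X_{\alpha+1})
  \quad\text{is safe on}\quad L_\alpha:=X_\alpha\setminus X_{\alpha+1}.
\end{equation}

Since $X$ is a set, $X_{\alpha+1}=X_\alpha$ for some $\alpha$. The witness for
$X_{\alpha+1}$ then shows that $X_\alpha$ is even an $F$-dominion. Condition
(D1) holds because the moves in $P\times X_\alpha$ end in $X_\alpha$. A play as
in (D2) that makes finitely many of these moves has an odd suffix. One that
makes infinitely many sees $n$ infinitely often and sees no smaller priority,
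so it is odd too. As $F$ is safe on $X$, it follows that $X_\alpha=\emptyset$.

Thus every $v\in X$ lies in exactly one layer $L_\alpha$. Call this $\alpha$
the \emph{rank} $r(v)$, and put
\[
  F':=F\cup\{(v,w): v\in X \text{ and } (v,w)\in H_{r(v)}\}.
\]
For $v,w\in X$ with $(v,w)\notin F'$, the definition of $H_{r(v)}$ gives
\begin{equation}\label{eq:rank}
  r(w)\le r(v),\qquad\text{and}\qquad r(w)<r(v)\ \text{ if } v\in P.
\end{equation}
Hence a play that stays in $X$ and avoids $F'$ visits $P$ only finitely often.

To see that $F'$ is safe, suppose that $D\subseteq X$ is a non-empty
$F'$-dominion with witness $g$, and let $\alpha$ be the least rank in $D$. By
(D1) and \eqref{eq:rank}, every $g$-move from $D\cap L_\alpha$ lies in $F'$ or
ends in $D\cap L_\alpha$. So the restriction of $g$ makes $D\cap L_\alpha$ a
non-empty $F'$-dominion. This contradicts \eqref{eq:layer}, because $F'$ and
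$H_\alpha$ agree on pairs that start in $L_\alpha$.
\end{proof}

\begin{thm}[Gr\"adel and Walukiewicz]\label{thm:parity}
Every parity game with priorities in $\omega$ is positionally determined.
\end{thm}

\begin{proof}
Lemma~\ref{lem:max}, with $X=V$ and $F=\emptyset$, gives an
$\emptyset$-dominion $D$ such that $F_0:=V\times D$ is safe on $V\setminus D$.
By following its witness, Player~1 wins positionally from all of $D$. We show
that Player~0 wins positionally from all other positions.

Let $U_n=\{v\in V\setminus D:\Omega(v)\ge n\}$. We construct
$F_0\subseteq F_1\subseteq\cdots$ with $F_n$ safe on $U_n$. For $n\geq1$, the
set $F_{n-1}$ is safe on $U_n$, because $U_n\subseteq U_{n-1}$. If $n$ is even,
let $F_n=F_{n-1}$. If $n$ is odd, obtain $F_n$ by applying Lemma~\ref{lem:step}
to $U_n$ and $F_{n-1}$.

Every $v\in U_0$ belongs to $U_{\Omega(v)}$. By (S), Player~0 can therefore fix
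at each of her positions $v\in U_0$ a move outside $F_{\Omega(v)}$, while all
moves from a position $v\in U_0$ of Player~1 are outside $F_{\Omega(v)}$. In a
play that follows this positional strategy, then, \emph{no move from $U_n$ lies
in $F_n$}, for any $n$.

Consider such a play from $U_0$. The case $n=0$ shows that it never leaves
$U_0$. Suppose that it is odd, and let $n$ be the least priority that it sees
infinitely often. Some suffix stays in $U_n$, and therefore avoids $F_n$. By
the choice of $F_n$ this suffix sees $n$ only finitely often, a contradiction.
\end{proof}

\begin{rem}
In the \emph{infinity games} of \cite{GW}, Player~0 must see every priority
only finitely often. Replacing each priority $n$ by $2n+1$ makes them a special
case of the theorem.
\end{rem}

\section{Muller games}\label{sec:muller}

In this section $C$ is countably infinite. A \emph{Muller condition} is a pair
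$(\Ff_0,\Ff_1)$ of complementary families of subsets of $C$. It awards a play
to Player~$\sigma$ if the set of priorities that occur infinitely often lies in
$\Ff_\sigma$. It \emph{guarantees positional winning strategies} if the
resulting game is positionally determined on every arena.

We follow the cycle of implications in \cite{GW}. It begins with three closure
properties, each required for both values of $\sigma$.
\begin{description}
\item[(P0)] If $X,Y\in\Ff_\sigma$ and $X\cap Y\ne\emptyset$, then
  $X\cup Y\in\Ff_\sigma$.
\item[(P1)] If $X_0\supseteq X_1\supseteq\cdots$ lie in $\Ff_\sigma$ and
  $\bigcap_i X_i\neq\emptyset$, then $\bigcap_i X_i\in\Ff_\sigma$.
\item[(P2)] If $X_0\subseteq X_1\subseteq\cdots$ lie in $\Ff_\sigma$, then
  $\bigcup_i X_i\in\Ff_\sigma$.
\end{description}

\begin{prop}\label{prop:closure}
A Muller condition that guarantees positional winning strategies satisfies
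{\rm(P0)}, {\rm(P1)} and {\rm(P2)}.
\end{prop}

\begin{proof}
We show that if $X_0,X_1,\ldots\in\Ff_\sigma$ have a common element $a$, then
\[
  Y:=\{c: c\in X_i\text{ for infinitely many }i\}\in\Ff_\sigma .
\]
The three properties are the cases of an alternating, a descending and an
ascending sequence. (For (P2), omit the empty terms; if all terms are empty
there is nothing to prove.)

Consider a game played in rounds. From a position $h$ of priority $a$,
Player~$1-\sigma$ moves to any pair $(i,c)$ with $c\in X_i$. This position has
priority $c$. Player~$\sigma$ then moves to any $d\in X_i$, a position of
priority $d$ whose only successor is $h$.

A positional strategy of Player~$1-\sigma$ always selects the same pair
$(i,c)$. Player~$\sigma$ defeats it by choosing every element of $X_i$
infinitely often. So Player~$\sigma$ has a winning strategy from $h$. Now let
$c_0,c_1,\ldots$ list the elements of $Y$, each infinitely often, and choose
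$i_0<i_1<\cdots$ with $c_k\in X_{i_k}$. Against the winning strategy, let
Player~$1-\sigma$ select $(i_k,c_k)$ in round $k$. All priorities of that round
lie in $X_{i_k}$, so the priorities that occur infinitely often are exactly
those in $Y$. Hence $Y\in\Ff_\sigma$.
\end{proof}

\begin{defi}\label{def:path}
A Muller condition is \emph{described by a Zielonka path of co-finite sets} if
there is a finite or infinite sequence $C=Z_0\supsetneq Z_1\supsetneq\cdots$ of
co-finite or empty sets with the following properties. If $Z_i\in\Ff_\sigma$
has a subset in $\Ff_{1-\sigma}$, then $Z_{i+1}$ is the greatest such subset;
otherwise $Z_i$ is the last term. If the sequence is infinite, its intersection
is empty.
\end{defi}

The last requirement is implicit in \cite{GW}, where it is used in the
reduction to a parity condition.

\begin{prop}\label{prop:path}
A Muller condition that satisfies {\rm(P0)}, {\rm(P1)} and {\rm(P2)} is
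described by a Zielonka path of co-finite sets.
\end{prop}

\begin{proof}
Suppose that we have reached a co-finite set $Z\in\Ff_\sigma$. If $Z$ has no
subset in $\Ff_{1-\sigma}$, we stop. If $\emptyset$ is the only such subset, we
append it and stop.

Otherwise enumerate $Z$ without repetitions as $c_0,c_1,\ldots$, and let
$Y\subseteq Z$ be any non-empty member of $\Ff_{1-\sigma}$. The co-finite sets
$Y\cup\{c_j:j\ge i\}$ descend to $Y$, so by (P1) they cannot all lie in
$\Ff_\sigma$. Thus $Y$ is contained in the union $Z'$ of all co-finite subsets
of $Z$ that lie in $\Ff_{1-\sigma}$. There are only countably many co-finite
sets, and any two of them meet, so $Z'\in\Ff_{1-\sigma}$ by (P0) and (P2).
Hence $Z'$ is the required next term.

If the construction never stops, the intersection of the sequence is the
intersection of a chain in $\Ff_0$ and also of a chain in $\Ff_1$. By (P1) it
is empty.
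\end{proof}

\begin{defi}
A Muller condition with $\emptyset\in\Ff_\sigma$ \emph{reduces to a parity
condition} on an ordinal $\alpha$ if there is a map $p:C\to\alpha$ such that
\begin{description}
\item[(R1)] a non-empty set $X$ lies in $\Ff_\sigma$ exactly when $\min p(X)$
  is even, and
\item[(R2)] if $p^{-1}(d)$ is infinite, then $d$ is even and $d=\max p(C)$.
\end{description}
\end{defi}

\begin{thm}[Gr\"adel and Walukiewicz]\label{thm:muller}
For a Muller condition on a countably infinite set, the following are
equivalent.
\begin{enumerate}
\item It guarantees positional winning strategies.
\item It satisfies {\rm(P0)}, {\rm(P1)} and {\rm(P2)}.
\item It is described by a Zielonka path of co-finite sets.
\item It reduces to a parity condition on an ordinal $\alpha\le\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{prop:closure} and~\ref{prop:path} give
$(1)\Rightarrow(2)\Rightarrow(3)$. By exchanging the players we may assume that
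$\emptyset\in\Ff_0$.

$(3)\Rightarrow(4)$. Number the path from $0$ or from $1$, so that
$Z_i\in\Ff_0$ exactly for even $i$. Let $p(c)$ be the largest $i$ with
$c\in Z_i$. For non-empty $X$, the number $i=\min p(X)$ is the largest index
with $X\subseteq Z_i$, so $X$ lies in the same family as $Z_i$. This is (R1).
The set $p^{-1}(d)$ is infinite only if $Z_d$ is the last non-empty term, and
then $d=\max p(C)$. If this $d$ is odd, redefine $p$ on $Z_d$ as an injection
into $\{d,d+2,d+4,\ldots\}$. This preserves (R1) and ensures (R2).

$(4)\Rightarrow(1)$. Given an arena, replace $\Omega$ by $p\circ\Omega$. Let
$X$ be the set of old priorities that a play sees infinitely often. By (R2),
the corresponding set of new priorities is $p(X)$, or $p(X)\cup\{d\}$ with
$d=\max p(C)$ even. If $X=\emptyset$, Player~0 wins the play in both the Muller
game and the parity game. Otherwise the winners agree by (R1). Now apply
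Theorem~\ref{thm:parity}.
\end{proof}

\begin{rem}
The theorem is stated in \cite{GW} for countable $C$, which has to be read as
countably infinite. For $C=\{0,1\}$ and $\Ff_0=\{C\}$, statement (4) fails,
since $\min p(C)$ equals $p(0)$ or $p(1)$. Yet (1) holds. To see this,
subdivide every move, give the new position priority $0$ if the move joins
different priorities, and give all other positions priority $1$. The result is
an equivalent parity game. Finite sets $C$ are treated in \cite{Zie,BL}.
\end{rem}

\section{Further results}\label{sec:further}

\subsection{Games of finite degree}

Now allow the additional priority $\omega$, which counts as even. Gr\"adel and
Walukiewicz show that Player~1 still needs no memory, and that the same holds
for Player~0 on arenas of bounded degree. They use further orderings of the
strategy forest and two transformations of the arena. Both facts can be read
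off from the sets $F_n$.

\begin{thm}
In a parity game with priorities in $\omega+1$ there is a set $D$ such that
Player~1 has a positional strategy winning from all of $D$, and Player~0 has a
strategy winning from all of $V\setminus D$. Her strategy can be taken
positional if each of her positions of priority $\omega$ has finitely many
successors.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:max} and~\ref{lem:step} hold with the same proofs. Define $D$,
the sets $U_n$ and $F_n$ for $n<\omega$, and the moves of Player~0 at finite
priorities as in Theorem~\ref{thm:parity}. A position $v\notin D$ of priority
$\omega$ lies in every $U_n$. By (S), if $v\in V_1$, its moves lie in no $F_n$.
If $v\in V_0$ is reached at time $k$, let Player~0 take a move outside $F_k$.
Then, from time $n$ on, no move from $U_n$ lies in $F_n$. This suffices for the
last paragraph of the proof of Theorem~\ref{thm:parity}.

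If $v$ has finitely many successors, the sets of moves from $v$ outside $F_k$
form a descending chain of finite non-empty sets. So one move serves for
all~$k$.
\end{proof}

\subsection{Related work}\label{sec:related}

The theorems proved here are due to Gr\"adel and Walukiewicz \cite{GW}; only
the proofs are offered as new. The idea that a position of priority $n$ need
only respect the constraints for priorities up to $n$ is also theirs, in the
form of truncated signatures. Section~\ref{sec:muller} keeps their notions,
which extend those of Zielonka \cite{Zie}, and their arguments for
$(3)\Rightarrow(4)\Rightarrow(1)$. The arena of Proposition~\ref{prop:closure}
merges their two counterexamples, and Proposition~\ref{prop:path} dispenses
with the prior construction of a Zielonka tree.

The closest precedent for the plan of Section~\ref{sec:parity} is Davis's proof
\cite{Dav}; see \cite{Hac} for a modern account. Davis builds nested
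quasi-strategies on the game tree. Each excludes one $\mathbf\Pi^0_2$ part of
the opponent's winning set and still leaves the opponent without a winning
strategy. Lemma~\ref{lem:step} is a counterpart of that step in which the
restrictions are sets of edges and the invariant concerns only positional
strategies of the opponent. These two changes are what make the result
positional for both players.

Removing a maximal positionally won set, and exhausting an arena by transfinite
recursion, are familiar from Zielonka's proofs for finitely many priorities
\cite{Zie} and from the work of Kopczy\'nski \cite{Kop}. The ranks in
Lemma~\ref{lem:step} play the role of one component of a signature
\cite{EJ,Wal}, and the word ``dominion'' comes from \cite{JPZ}. Le Roux
\cite{LR} gives other attractor-free proofs for finitely many priorities.

Two recent results contain the half of Theorem~\ref{thm:parity} that concerns
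Player~1. Casares, Ohlmann, Skrzypczak and Walukiewicz \cite{COSW} use
Ohlmann's universal graphs \cite{Ohl} to show that infinite min-lexicographic
products preserve positionality for one player. Sun \cite{Sun} proves the same
for countable unions of prefix-independent $\mathbf\Pi^0_3$ objectives, and the
objective of Player~1 is a countable union of conditions that reduce to three
priorities. Both results cover many objectives that we do not treat. They
concern edge-labelled arenas, however, where Player~0 can need memory, so they
do not state her half of the theorem.

\end{document}
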